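\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\widehat{\mathfrak{sl}_2}}
\newcommand{\q}{\mathfrak q}
\newcommand{\lam}{\lambda}
\newcommand{\Chess}{\mathrm{Chess}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Mc}{\mathcal M}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title{Shifted chess tableaux, powers of two and Gaudin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Labelle and Dimitrov proved that the number of pairs of standard Young tableaux of size $n$, with a common shape and prescribed $2$-residue sequences, is divisible by $2^{n-a(n)}$, where $a(n)\sim\sqrt{2n}$. We give an exact formula for this number in terms of shifted tableaux, and deduce the best possible exponent for each residue content. For chess tableaux, the case that motivated their theorem, we show that the constant $\sqrt2$ can be lowered: the $2$-adic valuation of $\sum_{\lam\vdash n}\Chess(\lam)^2$ is at least $n-\frac75\sqrt n-\frac32$. The proof places the operator generating chess tableaux in a commuting family of Gaudin operators, and exploits quartic relations that this family satisfies modulo $2$.
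\end{abstract}

\maketitle

\section{Introduction}

We write $|\lam|$ for the size of a partition $\lam$ and $\ell(\lam)$ for its number of parts. A partition is \emph{strict} if its parts are distinct. The \emph{residue} of the cell $(i,j)$ of a Young diagram is $i-j$ modulo $2$. For $v\in\{0,1\}^n$ and $\lam\vdash n$, let $C_2(v,\lam)$ count the standard Young tableaux of shape $\lam$ in which, for every $r$, the entry $r$ lies in a cell of residue $v_r$. The tableaux counted for $v=(0,1,0,1,\ldots)$ are the \emph{chess tableaux}, and their number is denoted $\Chess(\lam)$. Throughout, $\nu$ is the $2$-adic valuation, with $\nu(0)=\infty$.

Chow, Eriksson and Fan \cite{CEF} noticed that $\sum_{\lam\vdash n}\Chess(\lam)^2$ has a large $2$-adic valuation. Labelle and Dimitrov \cite[Theorem 1.2]{LD} accounted for this by proving
\begin{equation}\label{eq:LD}
\nu\Big(\sum_{\lam\vdash n}C_2(v,\lam)C_2(w,\lam)\Big)\ge n-a(n)\qquad\text{for all }v,w\in\{0,1\}^n,
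\end{equation}
where $a(n)=\max\{m: m(m+1)/2\le n\}$. They showed that equality holds for some pair $v,w$, and reported that for a fixed pair, such as the chess pair, computed valuations are usually not far above the bound. We know of no later improvement. In this paper we sharpen \eqref{eq:LD} both for general sequences and for chess tableaux. Our results use the following notion, which goes back to Bessenrodt and Olsson \cite{BO}.

\begin{definition}
The \emph{spin residue} of a cell in column $j$ of a Young diagram is $\lfloor j/2\rfloor$ modulo $2$, so each row reads $0,1,1,0,0,1,1,0,\ldots$. A \emph{standard shifted tableau} of strict shape $\mu\vdash n$ is a chain $\emptyset=\mu^0\subset\dots\subset\mu^n=\mu$ of strict partitions with $|\mu^r|=r$. We let $G(v,\mu)$ count those chains in which the cell $\mu^r/\mu^{r-1}$ has spin residue $v_r$ for every $r$. For $v=(0,1,0,1,\ldots)$ we call them \emph{shifted chess tableaux} and denote their number by $g(\mu)$.
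\end{definition}

\begin{theorem}\label{thm:formula}
For all $v,w\in\{0,1\}^n$,
\[
\sum_{\lam\vdash n}C_2(v,\lam)C_2(w,\lam)=\sum_{\mu\vdash n\ \mathrm{strict}}2^{\,n-\ell(\mu)}\,G(v,\mu)\,G(w,\mu).
\]
\end{theorem}

A strict partition of $n$ has at most $a(n)$ parts, so \eqref{eq:LD} follows at once. For an example, take $n=10$. The shapes $(7,2,1)$, $(6,3,1)$, $(5,3,2)$, $(6,4)$ have $1,3,2,1$ shifted chess tableaux and the other shapes have none. This gives the value $2^7(1+9+4)+2^8=2^{11}$ listed in \cite{CEF}.

Call the number of zeros of $v$ minus its number of ones the \emph{imbalance} of $v$. The sums above vanish unless $v$ and $w$ have the same imbalance $k$, with $n\equiv k\pmod 2$ and $n\ge 2k^2-k$. For such $n$ and $k$, put
\[
a(n,k)=\max\{\,|k|+2j+l\ :\ j,l\in\ZZ_{\ge0},\ \ 2k^2-k+4j(j+|k|)+l(l+1)\le n\,\}.
\]

\begin{theorem}\label{thm:content}
As $v,w\in\{0,1\}^n$ range over the sequences of imbalance $k$, the least $2$-adic valuation of $\sum_\lam C_2(v,\lam)C_2(w,\lam)$ is exactly $n-a(n,k)$.
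\end{theorem}

We always have $a(n,k)\le a(n)$, and for $n=2k^2-k$ we have $a(n,k)=|k|\sim a(n)/2$. The chess sequence has imbalance $0$ or $1$, where this refinement gains essentially nothing. Our main result is that chess tableaux nevertheless satisfy an asymptotically stronger bound.

\begin{theorem}\label{thm:chess}
For every $n\ge1$,
\[
\nu\Big(\sum_{\lam\vdash n}\Chess(\lam)^2\Big)\ \ge\ n-\frac75\sqrt n-\frac32 .
\]
\end{theorem}

Since $a(n)>\sqrt{2n}-3/2$, the valuation exceeds $n-a(n)$ by at least $\sqrt n/71-3$. Thus the chess sum attains \eqref{eq:LD} only finitely often, and the excess tends to infinity, although too slowly for this estimate to show in a table. A gain persists if only one tableau of the pair is a chess tableau. In that setting we also prove that $\sqrt n$ is the true order of the error term.

\begin{theorem}\label{thm:mixed}
Let $\delta(n)=n-\min_{w}\nu\big(\sum_{\lam\vdash n}\Chess(\lam)C_2(w,\lam)\big)$. Then $\delta(n)\le1.406\sqrt n+1$ for all $n$, and $\delta(n)\ge\sqrt{n/2}$ whenever $n=2\cdot4^r$.
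\end{theorem}

\begin{remark}
The operators on strict partitions used below are, up to normalization, the $i$-induction and $i$-restriction operators on spin characters of symmetric groups in characteristic $2$; see \cite{BO}, \cite[Theorem 2.15]{Fay} and \cite{FM}. Theorem \ref{thm:formula} is a natural consequence of that theory, although we have not seen it stated, and we prove it directly. Summing it over $v$ and $w$ gives Schur's classical formula for $n!$ in terms of shifted tableaux.
\end{remark}

Section \ref{sec:defns} introduces two Fock spaces. We compare them in Section \ref{sec:compare} to obtain Theorems \ref{thm:formula} and \ref{thm:content}. Section \ref{sec:chess} studies the numbers $g(\mu)$ and proves Theorems \ref{thm:chess} and \ref{thm:mixed}. Section \ref{sec:concl} treats residues modulo $e\ge3$ and states what remains open.

\section{Definitions of the main objects}\label{sec:defns}

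\subsection{The Fock space}

Let $\Fc$ be the vector space with orthonormal basis $\ket\lam$ indexed by all partitions. The operator $f_i$ adds a cell of residue $i$ in all possible ways, and $e_i$ is its adjoint. These are the Chevalley generators of an action of $\g$ \cite[Section 2]{LD}. If $\lam$ has $k$ more cells of residue $0$ than of residue $1$, then on $\ket\lam$ we have
\begin{equation}\label{eq:chev}
[e_0,f_0]=1-2k,\qquad [e_1,f_1]=2k,\qquad [e_0,f_1]=[e_1,f_0]=0 .
\end{equation}
Writing $f_v=f_{v_n}\cdots f_{v_1}$, we have $f_v\ket\emptyset=\sum_\lam C_2(v,\lam)\ket\lam$.

\subsection{The shifted Fock space}

Let $\Mc$ be the free $\ZZ$-module with basis $\ket\mu$ indexed by strict partitions. We make this basis orthogonal, with $\langle\mu,\mu\rangle=2^{|\mu|-\ell(\mu)}$. For $j\ge1$, let $\phi_j$ replace a part $j$ by $j+1$, and let $\phi_0$ append a part $1$. The result is zero if the move is impossible or creates a repeated part. Let $r(j)$ be the spin residue of column $j+1$, so that $r(j)=1$ exactly when $j\equiv1,2\pmod4$. Put
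\[
f_i=\sum_{r(j)=i}\phi_j,
\]
and let $e_i$ be the adjoint of $f_i$. Then $f_v\ket\emptyset=\sum_\mu G(v,\mu)\ket\mu$.

The \emph{imbalance} of $\mu$ is its number of cells of spin residue $0$ minus its number of cells of spin residue $1$. It equals the number of parts congruent to $1$ modulo $4$ minus the number congruent to $3$.

\section{Comparison of the two Fock spaces}\label{sec:compare}

\begin{lemma}\label{lem:chev}
The relations \eqref{eq:chev} hold on $\ket\mu\in\Mc$, with $k$ the imbalance of $\mu$.
\end{lemma}

\begin{proof}
The adjoint of $\phi_j$ is $2\phi_j^t$ for $j\ge1$ and $\phi_0^t$ for $j=0$, where $t$ denotes the transposed matrix. If $|i-j|\ge2$, then $\phi_i^t$ and $\phi_j$ concern different part sizes and commute. If $|i-j|=1$, then both operators remove, or both insert, the same part, so both products vanish.

Let $N_j\in\{0,1\}$ be the multiplicity of $j\ge1$ in $\mu$, and put $N_0=0$. Then $[\phi_j^t,\phi_j]=N_j-N_{j+1}$ for $j\ge1$, and $[\phi_0^t,\phi_0]=1-2N_1$. Hence $[e_i,f_{1-i}]=0$ and
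\[
[e_i,f_i]=\delta_{i0}+2\sum_{r(j)=i}(N_j-N_{j+1}).
\]
For $i=1$, a part congruent to $1,2,3,0$ modulo $4$ contributes $1,0,-1,0$ to the sum. For $i=0$ it contributes the opposite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The two sides are the values of $\langle f_v\emptyset,f_w\emptyset\rangle$ in $\Fc$ and in $\Mc$. In either space, we can move the leftmost factor of $f_v$ across as an $e_i$ and commute it to the right, until it annihilates $\ket\emptyset$. By \eqref{eq:chev} and Lemma \ref{lem:chev}, this yields the same recursion in $n$ in both spaces, with the same initial value $\langle\emptyset,\emptyset\rangle=1$.
\end{proof}

Both forms are positive definite. Therefore $f_v\ket\emptyset\mapsto f_v\ket\emptyset$ defines an isometry between the spans of these vectors in the two spaces, and it commutes with $f_0$ and $f_1$.

\begin{lemma}\label{lem:span}
The vectors $f_v\ket\emptyset$ span $\Mc\otimes\ZZ_{(2)}$ over $\ZZ_{(2)}$.
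\end{lemma}

\begin{proof}
By \cite[Theorem 3.5 and the proof of Theorem 3.6]{LD}, the $\ZZ_{(2)}$-span of the $f_v\ket\emptyset\in\Fc$ with $v\in\{0,1\}^n$ has an orthogonal basis indexed by the strict partitions $\mu\vdash n$, whose squared norms have valuations $n-\ell(\mu)$. Its isometric image is a sublattice of the degree $n$ part of $\Mc\otimes\ZZ_{(2)}$. The two lattices have the same rank, and their Gram determinants have the same valuation, so they are equal.
\end{proof}

Pairing $f_v\ket\emptyset$ with the two spanning sets gives, for every $v\in\{0,1\}^n$,
\begin{equation}\label{eq:onesided}
\min_w\ \nu\Big(\sum_\lam C_2(v,\lam)C_2(w,\lam)\Big)=\min_{\mu}\big(n-\ell(\mu)+\nu(G(v,\mu))\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:content}]
By Lemma \ref{lem:span}, the $f_v\ket\emptyset$ of imbalance $k$ span the same $\ZZ_{(2)}$-module as the $\ket\mu$ of imbalance $k$. So we must show that $a(n,k)$ is the greatest length of a strict partition of $n$ with imbalance $k$.

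Suppose $\mu$ has $r$ parts congruent to $1$ and $s$ parts congruent to $3$ modulo $4$, and $l$ even parts, with $r-s=k$. Put $j=\min(r,s)$. Then $\ell(\mu)=|k|+2j+l$ and
\[
|\mu|\ge r(2r-1)+s(2s+1)+l(l+1)=2k^2-k+4j(j+|k|)+l(l+1),
\]
which gives $\ell(\mu)\le a(n,k)$. Conversely, take $j,l$ achieving $a(n,k)$, and the partition for which the inequality above is an equality. Its size falls short of $n$ by an even number. If this number is positive, then $l\ge1$ by maximality, and we add it to the largest even part.
\end{proof}

\section{Study of the shifted chess tableaux}\label{sec:chess}

The vector $\sum_{\mu\vdash n}g(\mu)\ket\mu$ equals $(f_1f_0)^m\ket\emptyset$ for $n=2m$ and $f_0(f_1f_0)^m\ket\emptyset$ for $n=2m+1$. We will show that $g(\mu)$ is highly divisible by $2$ when $\ell(\mu)$ is close to $a(n)$. The following notion measures this.

\begin{definition}
For $P>0$ and an operator $T$ on $\Mc$ with matrix entries $T_{\mu'\mu}$, put
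\[
\wt_P(T)=\sup_{\mu,\mu'}\big(\ell(\mu')-\ell(\mu)-P\,\nu(T_{\mu'\mu})\big).
\]
\end{definition}

We have $\wt_P(TT')\le\wt_P(T)+\wt_P(T')$ and $\wt_P(T+T')\le\max(\wt_P(T),\wt_P(T'))$. Also $\wt_6(T)\le\wt_2(T)$, and $\wt_6(T)\le\wt_2(T)-4$ if all entries of $T$ are even.

\subsection{Elementary operators}

Identify $\Mc$ with the exterior algebra on $\theta_1,\theta_2,\ldots$ through $\ket\mu=\theta_{\mu_1}\cdots\theta_{\mu_\ell}$. The \emph{elementary operators} are:
\begin{itemize}
\item for $j>i\ge1$, the derivation $\phi_{ji}$ sending $\theta_i$ to $\theta_j$ and the other generators to $0$;
\item for $j\ge1$, right multiplication $\phi_{j0}$ by $\theta_j$;
\item for $j>i\ge1$, multiplication $\kappa_{ji}$ by $2\theta_j\theta_i$.
\end{itemize}
Each has square zero, and $\phi_j=\phi_{j+1,j}$. Let $\q$ consist of their integer linear combinations, possibly infinite, that raise size by a bounded amount. Infinite sums are harmless, because they become finite modulo the partitions larger than any given size.

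The $\phi_{ji}$ have the commutators of matrix units, except that $[\phi_{j0},\phi_{i0}]=-\kappa_{ji}$ for $j>i$. The $\kappa_{ji}$ span an ideal. So $\q$ is a Lie ring, and it acts on $W=\bigoplus_{j\ge0}\ZZ b_j$, with $\phi_{ji}$ the matrix unit $b_i\mapsto b_j$ and $\kappa_{ji}$ acting as zero. Reading off the three types of operators, we get for $T\in\q$
\begin{equation}\label{eq:wtq}
\wt_2(T)\le1,\qquad\text{and}\qquad\wt_2(T)\le0\ \text{ if }Tb_0=0 .
\end{equation}

\begin{lemma}\label{lem:transfer}
A polynomial in elements of $\q$ that vanishes modulo $2$ on $W^{\otimes N}$ for every $N$ also vanishes modulo $2$ on $\Mc$.
\end{lemma}

\begin{proof}
Send $\ket\mu$ to the sum of the distinct rearrangements of $b_{\mu_1}\otimes\dots\otimes b_{\mu_\ell}\otimes b_0^{\otimes(N-\ell)}$, or to $0$ if $\ell>N$. Modulo $2$ this map commutes with each elementary operator, since a term in which $\phi_{ji}$ repeats the part $j$ arises exactly twice. Modulo $2$ the map is also injective on the span of the partitions with at most $N$ parts.
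\end{proof}

By Lemma \ref{lem:span} and the isometry preceding it, $f_0$ and $f_1$ satisfy on $\Mc$ all the relations they satisfy in $\g$. In the loop realization we have $f_0=e\otimes t^{-1}$ and $f_1=f\otimes1$, where $e,f,h$ is the standard basis of $\mathfrak{sl}_2$. Put
\[
x_k=2^{k-1}e\otimes t^{-k},\quad h_k=2^{k-1}h\otimes t^{-k}\quad(k\ge1),\qquad y_k=2^kf\otimes t^{-k}\quad(k\ge0).
\]
Then $x_1=f_0$, $y_0=f_1$ and
\begin{equation}\label{eq:loop}
[x_i,y_j]=h_{i+j},\qquad[h_i,x_j]=x_{i+j},\qquad[h_i,y_j]=-y_{i+j},
\end{equation}
while generators with the same letter commute. All of them are iterated brackets of $f_0$ and $f_1$, so they lie in $\q$.

To describe their action on $W$, let $\xi b_j=-b_{j+4}$. Then $W$ is a free $\ZZ[\xi]$-module with basis $b_0,\dots,b_3$. Consider the following $\ZZ[\xi]$-linear maps, which kill the basis vectors not listed:
\begin{equation}\label{eq:table}
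\begin{aligned}
x_0&:\ b_2\mapsto b_1,\ \ b_3\mapsto b_2, &\qquad x_1&:\ b_0\mapsto b_1,\ \ b_3\mapsto b_4,\\
y_0&:\ b_1\mapsto b_2,\ \ b_2\mapsto b_3, & y_1&:\ b_0\mapsto -b_3,\ \ b_1\mapsto -b_4,\\
h_0&:\ b_1\mapsto b_1,\ \ b_3\mapsto -b_3, & h_1&:\ b_0\mapsto -b_2,\ \ b_2\mapsto b_4 .
\end{aligned}
\end{equation}
Starting from $x_1$ and $y_0$, the formulas $h_k=[x_k,y_0]$, $x_{k+1}=[h_k,x_1]$ and $y_k=[y_0,h_k]$ show that on $W$ the generators are given by \eqref{eq:table} together with
\[
x_{k+2}=\xi x_k,\qquad y_{k+2}=\xi y_k,\qquad h_{k+2}=\xi h_k\qquad(k\ge0).
\]
In particular, the generators of even index kill $b_0$.

\subsection{A commuting family}

Define
\[
X(u)=\sum_{k\ge1}x_ku^k,\qquad Y(u)=\sum_{k\ge0}y_ku^k,\qquad H(u)=-\frac12+\sum_{k\ge1}h_ku^k,
\]
and $S(u)=H^2+XY+YX$. With a dot denoting $u\,\partial/\partial u$, the relations \eqref{eq:loop} give
\begin{equation}\label{eq:onevar}
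[X,Y]=\dot H,\qquad[H,X]=\dot X-X,\qquad[H,Y]=-\dot Y .
\end{equation}
Hence $S(u)=\frac14+\sum_{k\ge1}S_ku^k$, where
\[
S_k=\sum_{i+j=k}(h_ih_j+2y_ix_j)+(k-1)h_k .
\]
These are the Hamiltonians of a trigonometric Gaudin model, and their commutativity is classical \cite{Gau,Skl}. We verify it in our normalization.

\begin{lemma}\label{lem:commute}
The operators $S_k$ commute with each other.
\end{lemma}

\begin{proof}
Let primes denote evaluation at a second variable $u'$. Put $p=u/(u-u')$, $q=p-1$ and $D=H-H'$. Then
\[
[X,Y']=pD,\qquad[H,X']=qX-pX',\qquad[H,Y']=-p(Y-Y'),
\]
and exchanging $u$ with $u'$ exchanges $p$ with $-q$. With braces denoting anticommutators, we get
\begin{gather*}
[S,H']=p\{Y,X'\}-q\{X,Y'\},\qquad[S,X']=q\{X,H'\}-p\{H,X'\},\\
[S,Y']=p\{H,Y'\}-p\{Y,H'\}.
\end{gather*}
Substitute these in $[S,S']=\{H',[S,H']\}+\{Y',[S,X']\}+\{X',[S,Y']\}$, and use the identity $\{\alpha,\{\beta,\gamma\}\}-\{\gamma,\{\beta,\alpha\}\}=[[\alpha,\gamma],\beta]$. This gives
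\[
[S,S']=p[[H',X'],Y]+q[[Y',H'],X]+p[[X',Y'],H].
\]
Let $\partial=u'\partial/\partial u'$. By \eqref{eq:onevar}, the right-hand side is $p(\partial(qD)-qD)-q\,\partial(pD)$. Since $\partial p=\partial q=pq$, this equals $pq(p-1-q)D=0$.
\end{proof}

\begin{definition}
For $k\ge0$, put $B_k=S_{4k+2}$ and
\begin{equation}\label{eq:A}
A_k=\tfrac12S_{2k+1}=\sum_{\substack{i+j=2k+1\\ i<j}}h_ih_j+\sum_{i+j=2k+1}y_ix_j+k\,h_{2k+1}.
\end{equation}
\end{definition}

The point of this construction is that $A_0=f_1f_0$.

\begin{lemma}\label{lem:weights}
For all $k,j\ge0$ we have $\wt_2(A_k)\le1$ and $\wt_2(B_k^{2^j})\le1$.
\end{lemma}

\begin{proof}
Each product in \eqref{eq:A} has a factor of even index, so the first claim follows from \eqref{eq:wtq}.

For the second, let $\q^r$ be the span of the products of at most $r$ elements of $\q$, and let $\mathcal G=\sum_{r\ge1}2^r\q^{2r}$. Elements of $\mathcal G$ have $\wt_2\le0$. If $T\in\q$, then $T^2\in\q+2\q^2$, because elementary operators square to zero and $\alpha\beta+\beta\alpha=[\alpha,\beta]+2\beta\alpha$. For $U\in\mathcal G$ we have
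\[
(T+U)^2=T^2+[T,U]+2UT+U^2,
\]
and the last three terms lie in $\mathcal G$. So $\q+\mathcal G$ is closed under squaring. It contains $B_k$, since $B_k\in h_{2k+1}^2+h_{4k+2}+2\q^2$.
\end{proof}

\subsection{A relation modulo $2$}

We now work on $W^{\otimes N}$, and write $\xi_s$ for $\xi$ acting on the $s$th factor. Modulo $2$ we have $S_{2k}\equiv h_k^2+h_{2k}$, and $h_k^2$ is the sum of the squares of the actions on the factors. By \eqref{eq:table}, $h_1^2+h_2\equiv\xi$ and $h_0^2\equiv h_0$ on $W$. Therefore
\begin{equation}\label{eq:even}
S_{2k}\equiv\sum_s\xi_s^k\quad(k\text{ odd}),\qquad S_{2k}\equiv0\quad(k\text{ even}).
\end{equation}

Extend scalars to a field of characteristic $0$ containing square roots $\zeta_s$ of the $\xi_s$. On one copy of $W$, the operators $x^\pm=\frac12(x_0\pm\zeta^{-1}x_1)$, and likewise $y^\pm$ and $h^\pm$, span two commuting copies of $\mathfrak{sl}_2$. The joint eigenvalues of $h^+,h^-$ are the four pairs $(\pm\frac12,\pm\frac12)$. So $W^{\otimes N}$ is a tensor product of $2N$ planes, one for each $t\in\{\pm\zeta_s\}$. On the plane attached to $t$, the generators $x_k,y_k,h_k$ act as $t^kx,\,t^ky,\,t^kh$, where
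\[
x=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad y=\frac12\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad h=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
In particular, $S(u)$ is a rational function, bounded at infinity, with at most double poles at the points $1/t$. The next lemma is a form of the known quadratic relations for spin-$\frac12$ Gaudin models \cite{DF}.

\begin{lemma}\label{lem:pole}
Put $u=t^{-1}e^\tau$. Then $S=\frac34\tau^{-2}+\Gamma\tau^{-1}+\Gamma^2+O(\tau)$ for some operator $\Gamma$.
\end{lemma}

\begin{proof}
Let $\rho=tu/(1-tu)$, so that $\dot\rho=\rho^2+\rho$ and $\rho=-\tau^{-1}+O(1)$. Separate the plane attached to $t$ by writing $X=\rho x+\tilde X$, $Y=(\rho+1)y+\tilde Y$ and $H=\rho h+\tilde H$. The functions with tildes are regular at $\tau=0$ and satisfy \eqref{eq:onevar}. Let $\tilde S$ be formed from them, and put
\[
\Omega=2(h\tilde H+x\tilde Y+y\tilde X)=\begin{pmatrix}\tilde H&2\tilde Y\\ \tilde X&-\tilde H\end{pmatrix}.
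\]
Expanding gives $S=\frac34\rho^2+\frac12\rho+\rho\,\Omega+2y\tilde X+\tilde S$, and \eqref{eq:onevar} gives $\Omega^2+\dot\Omega=2y\tilde X+\tilde S$. Hence $S=\chi^2+\dot\chi$ with $\chi=\Omega+\rho/2$. Substituting $\chi=-\frac1{2\tau}-\Gamma+\chi_1\tau+O(\tau^2)$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:quartic}
On $\Mc$ we have
\begin{equation}\label{eq:quartic}
A_k^4=\sum_{\substack{i+j=4k+1\\ i<j}}A_iA_j+\sum_{i+j=2k}B_iA_j^2+Z_k,
\end{equation}
where $Z_k$ has even entries, commutes with all the $S_j$, and satisfies $\wt_6(Z_k)\le0$.
\end{theorem}

\begin{proof}
Define $Z_k$ by \eqref{eq:quartic}. It commutes with the $S_j$, and $\wt_2(Z_k)\le4$ by Lemma \ref{lem:weights}. It remains to show that $Z_k$ is even, and by Lemma \ref{lem:transfer} we may do so on $W^{\otimes N}$.

Put $z=u^2$ and write $S=\frac14+E(z)+2uA(z)$, so that $A(z)=\sum A_kz^k$. The functions $E$ and $A$ are rational, with denominator $\prod_s(1-\xi_sz)^2$ and numerators defined over $\ZZ[\xi_1,\dots,\xi_N]$. At infinity, $E$ is bounded and $A$ vanishes. Their Laurent coefficients commute with each other. These coefficients have entries in the localization of $\ZZ[\xi_1,\dots,\xi_N]$ at the prime $(2)$, so they can be reduced modulo $2$.

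Fix $s$, drop it from the notation, and put $\eta=1-\xi z=1-e^{2\tau}$. Then
\[
\tau^{-1}=-2\eta^{-1}+1+O(\eta),\qquad\tfrac34\tau^{-2}=3\eta^{-2}-3\eta^{-1}+\tfrac14+O(\eta).
\]
Apply Lemma \ref{lem:pole} to $t=\pm\zeta$, and write the two operators $\Gamma$ as $d\pm\beta/\zeta$. The sum and the difference of the two expansions give
\begin{align*}
E&=3\eta^{-2}-(3+2d)\eta^{-1}+(d^2+d+\beta^2/\xi)+O(\eta),\\
A&=-\beta\eta^{-1}+\beta d+\beta_1\eta+O(\eta^2)
\end{align*}
for some $\beta_1$. On the other hand, \eqref{eq:even} says that $E/z\equiv\sum_s\xi_s/(1-\xi_s^2z^2)$, which modulo $2$ is a series in $\eta^2$ beginning with $\xi\eta^{-2}$. So the coefficient of $\eta^{-1}$ in $E$ is congruent to $1$, which shows that $d$ is integral. Comparing constant terms, we get the first of the following congruences modulo $2$. The others come from the expansion of $A$, with primes now denoting $\partial/\partial z$:
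\begin{align*}
E/z&\equiv\xi\big(\eta^{-2}+d^2+d+\beta^2/\xi\big)+O(\eta^2), & A^2&\equiv\beta^2\eta^{-2}+\beta^2d^2+O(\eta^2),\\
A'&\equiv\xi\big(\beta\eta^{-2}+\beta_1\big)+O(\eta^2), & (zA)'&\equiv\beta\eta^{-2}+\beta_1+\beta d+O(\eta^2).
\end{align*}
Consequently, modulo $2$, the function $F=A^4+A'(zA)'+EA^2/z$ has polar part
\[
\beta^4(\eta^{-4}+\eta^{-2})\equiv\frac{\beta^4\xi^2z^2}{1-\xi^4z^4}
\]
at $\eta=0$. It has no poles other than the $1/\xi_s$, and it vanishes at infinity, so it is the sum of these polar parts. Hence its expansion at $z=0$ contains only exponents congruent to $2$ modulo $4$. But by \eqref{eq:even}, the coefficient of $z^{4k}$ in $F$ is congruent to $Z_k$.
\end{proof}

\subsection{The weight of the powers of $A_0$}

\begin{theorem}\label{thm:power}
For every $m\ge0$ we have $\displaystyle\wt_6(A_0^m)\le\frac{5+\sqrt{35}}{\sqrt{32}}\sqrt m+\frac{13}4$.
\end{theorem}

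\begin{proof}
Let $R_k$ be the right-hand side of \eqref{eq:quartic}, and call its monomials the \emph{terms} of $R_k$. We will rewrite $A_0^m$ using $A_k^4=R_k$. We treat $A_k,B_k,Z_k$ as formal commuting variables, and we never collect the summands produced by different substitutions. Give these variables the degrees $2k+1$, $4k+2$, $8k+4$. The relation is homogeneous, so every monomial that appears has degree $m$.

A \emph{token of level $j$} is a power $A_k^{2^j}$ with $j\le4$, or any power $B_k^{2^j}$ or $Z_k^{2^j}$. We assign values to tokens as follows.
\[
\begin{array}{c|cccccc}
\text{level}&0&1&2&3&4&\ge5\\\hline
A&3/4&1&3/2&2&3&\\
B&1/2&1/2&1&1/2&1/2&1/2\\
Z&0&0&0&0&0&0
\end{array}
\]
Three facts will be used.
\begin{enumerate}
\item[(a)] Merging two equal tokens into one token of the next level does not increase the total value.
\item[(b)] If $t$ is a term of $R_k$ and $j\le2$, then $t^{2^j}$ is a product of tokens whose total value is at most the value of $A_k^{2^{j+2}}$, and hence at most $3$.
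\item[(c)] Let $s\le3$. A summand in the multinomial expansion of $R_k^{2^s}$ is either some $t^{2^s}$, or $\gamma$ times a product of tokens of total value at most $6\nu(\gamma)$, where $\gamma$ is its multinomial coefficient.
\end{enumerate}
Facts (a) and (b) are read from the table. For (c), write the exponents of the terms in binary, so that the summand is a product of $N$ factors $t^{2^j}$. Legendre's formula gives $\nu(\gamma)=N-1$. If $N\ge2$, then every $j$ is at most $2$, so by (b) the value is at most $3N\le6(N-1)$.

A monomial $M$ whose $A$-exponents are below $32$ factors uniquely into distinct tokens. Let $V(M)$ be their total value, and let $\alpha_j$ and $\beta_j$ be the numbers of $A$-tokens and $B$-tokens of level $j$. A sum of $r$ distinct positive odd numbers is at least $r^2$, so if $M$ has degree $m$ then
\begin{equation}\label{eq:energy}
\sum_j2^j\alpha_j^2+\sum_j2^{j+1}\beta_j^2\le m .
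\end{equation}
For an arbitrary monomial $M$, let $V_0(M)$ be the value of the monomial obtained by reducing all exponents modulo $8$. By (a), $V_0(MM')\le V_0(M)+V_0(M')$, and $V_0$ of a token is at most its value.

\smallskip\noindent\emph{Step 1.} Starting from $A_0^m$, replace a factor $A_k^{32}$ by $R_k^8$ and expand, for as long as possible. This terminates, because the sum of the $A$-exponents decreases. Removing $A_k^{32}$ or inserting $t^8$ does not change $V_0$. By (c), every resulting summand $\gamma M$ therefore satisfies $V_0(M)-6\nu(\gamma)\le V_0(A_0^m)\le13/4$. Moreover, by \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
V(M)-V_0(M)=2\alpha_3+3\alpha_4+\frac12\sum_{j\ge3}\beta_j\le\sqrt{\Big(\frac48+\frac9{16}+\frac1{32}\Big)m}.
\]
Thus
\begin{equation}\label{eq:value}
V(M)-6\nu(\gamma)\le\sqrt{35m/32}+13/4 .
\end{equation}

\smallskip\noindent\emph{Step 2.} Regard each summand as a coefficient $\gamma$ times a product of tokens, and apply the following moves for as long as possible:
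\begin{itemize}
\item replace a token $A_k^{2^{s+2}}$, with $s\le2$, by the expansion of $R_k^{2^s}$;
\item merge two equal $A$-tokens of level $0$ or $1$, or two equal $B$-tokens.
\end{itemize}
The first move lowers the sum of the $A$-exponents. The second keeps this sum and lowers the number of tokens. So the process terminates. By (a), (b) and (c), the total value minus $6\nu(\gamma)$ never increases. We end with $A_0^m$ written as a sum of expressions $\gamma M$ that satisfy \eqref{eq:value} and have all $A$-exponents at most $3$.

For such an expression, Lemma \ref{lem:weights} and Theorem \ref{thm:quartic} give
\[
\wt_6(\gamma M)\le\alpha_0+2\alpha_1+\sum_j\beta_j-6\nu(\gamma)=V(M)-6\nu(\gamma)+\Big(\frac14\alpha_0+\alpha_1+\frac12\sum_{j\ne2}\beta_j\Big).
\]
By \eqref{eq:energy} and Cauchy--Schwarz, the last bracket is at most $\sqrt{(\frac1{16}+\frac12+\frac7{32})m}=5\sqrt{m/32}$. Adding this to \eqref{eq:value} finishes the proof.
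\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chess} and of the upper bound in Theorem \ref{thm:mixed}]
Put $c=(5+\sqrt{35})/8<1.3646$. Apply Theorem \ref{thm:power} with $m=\lfloor n/2\rfloor$, using $\wt_6(f_0)\le1$ when $n$ is odd. For every strict $\mu\vdash n$ we obtain
\begin{equation}\label{eq:g}
\ell(\mu)-6\nu(g(\mu))\le c\sqrt n+17/4 .
\end{equation}
We also have $\ell(\mu)\le\sqrt{2n}$. Two convex combinations of these inequalities are
\begin{align*}
\ell(\mu)-2\nu(g(\mu))&\le\frac{2\sqrt2+c}3\sqrt n+\frac{17}{12}\le\frac75\sqrt n+\frac32,\\
\ell(\mu)-\nu(g(\mu))&\le\frac{5\sqrt2+c}6\sqrt n+\frac{17}{24}\le1.406\sqrt n+1 .
\end{align*}
The first bounds the valuation of each summand $2^{n-\ell(\mu)}g(\mu)^2$ in Theorem \ref{thm:formula}. The second bounds $\delta(n)$, by \eqref{eq:onesided}.
\end{proof}

\subsection{A long shape with an odd count}

By \eqref{eq:onesided}, the lower bound in Theorem \ref{thm:mixed} follows from the next result, since the shape in it has $K$ parts and size $2K^2$.

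\begin{theorem}\label{thm:odd}
If $K=2^r$ and $\mu=(4K-2,\dots,10,6,2)$, then $g(\mu)$ is odd.
\end{theorem}

\begin{proof}
We work modulo $2$ and compute the coefficient of $\ket\mu$ in $A_0^{4^r}\ket\emptyset$. By \eqref{eq:even} and Lemma \ref{lem:transfer}, $B_i\equiv\sum_{j\ge0}\phi_{j+8i+4,\,j}$. This operator preserves the classes of parts modulo $4$ and creates only parts divisible by $4$. Since $\mu$ is the smallest strict partition with $K$ parts congruent to $2$, it does not occur in the image of $B_i$. We may therefore discard all multiples of the $B_i$.

Let $\Phi_0=A_0$, and obtain the formal polynomial $\Phi_{r+1}$ from $\Phi_r$ by substituting for each $A_k$ the sum $Q_k$ of the $A_iA_j$ with $i+j=4k+1$ and $i<j$. By Theorem \ref{thm:quartic}, we may replace $A_0^{4^r}$ by $\Phi_r$. Each monomial of $\Phi_r$ has $K$ factors and degree $K^2$, so the only possible squarefree one is $A_0A_1\cdots A_{K-1}$.

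This monomial has coefficient $1$, by induction on $r$. Indeed, a repeated factor of $\Phi_r$ produces some $Q_k^2$, which is a sum of squares and contributes nothing squarefree. The product $Q_0\cdots Q_{K-1}$ contains $A_0\cdots A_{2K-1}$ exactly once, because we are forced to choose $A_0A_1$ from $Q_0$, then $A_2A_3$ from $Q_1$, and so on.

Modulo $2$, each $A_k$ increases length by at most one. Since $\ell(\mu)=K$, only its length-increasing component $\bar A_k$ matters. Let $I\subset\Mc$ be the ideal generated by the $\theta_j$ with $j$ odd. We examine the length-increasing components of the summands of \eqref{eq:A}, using \eqref{eq:table}.
\begin{itemize}
\item That of $h_ih_j$ has image in $I$, since the factor of even index acts only on odd parts and keeps them odd.
\item That of $y_ix_j$ with $i$ odd has image in $I$, since $y_i$ creates an odd part.
\item Each of the $k+1$ products $y_ix_j$ with $j$ odd sends $\omega$ to $y_i(\omega\theta_{2j-1})\equiv\omega\theta_{4k+2}$ modulo $I$.
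\item The last summand sends $\omega$ to $k\,\omega\theta_{4k+2}$.
\end{itemize}
Hence $\bar A_k\omega\equiv\omega\theta_{4k+2}$ modulo $2$ and $I$. So $A_0\cdots A_{K-1}$ is the only monomial of $\Phi_r$ that contributes to $\ket\mu$, and it contributes $1$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Labelle and Dimitrov asked whether \eqref{eq:LD} has an analogue for residues modulo $e\ge3$, and found no pattern by computer. There is in fact no common divisor at all. Define $C_e(v,\lam)$ for $v\in(\ZZ/e\ZZ)^n$ in the same way as $C_2(v,\lam)$.

\begin{proposition}
The greatest common divisor of the numbers $\sum_{\lam\vdash n}C_e(v,\lam)C_e(w,\lam)$, over all $v$ and $w$, is $2^{n-a(n)}$ for $e=2$ and $1$ for $e\ge3$.
\end{proposition}

\begin{proof}
The power of $2$ for $e=2$ is given by the sharpness of \eqref{eq:LD}. So let $p$ be a prime, with $p$ odd if $e=2$. The operators $f_i$ and $e_i$ that add and remove cells of residue $i$ modulo $e$ are the Chevalley generators of the standard action of $\widehat{\mathfrak{sl}_e}$ on $\Fc$. The $\ZZ_{(p)}$-span $L$ of the vectors $f_v\ket\emptyset$ is stable under them. Put $f_i^{(k)}=f_i^k/k!$. Then
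\[
f_i^{(k)}f_j=\sum_{r\le k}\frac{(\mathrm{ad}\,f_i)^rf_j}{r!}\,f_i^{(k-r)},
\]
and the Serre relations kill every summand with $r\ge2$ if $e\ge3$, and with $r\ge3$ if $e=2$. As $f_i^{(k)}\ket\emptyset=0$ for $k\ge2$, induction on the length of $v$ shows that $L$ is stable under all the $f_i^{(k)}$.

If $\lam$ has exactly $k$ addable cells of residue $i$, then $f_i^{(k)}\ket\lam$ is a single basis vector. So $L$ contains vectors of norm $1$ in arbitrarily large degrees. But if $p$ divided all inner products on $L$ in degree $n$, then $\langle f_i\omega,\omega'\rangle=\langle\omega,e_i\omega'\rangle$ would force the same in every higher degree.
\end{proof}

The main question that we leave open is the true size of
\[
n-\nu\Big(\sum_{\lam\vdash n}\Chess(\lam)^2\Big).
\]
We do not expect the constant $7/5$ to be optimal. By Theorem \ref{thm:odd}, the sum in Theorem \ref{thm:formula} has a summand of valuation exactly $n-\sqrt{n/2}$ for infinitely many $n$. So no termwise estimate can reduce the error term to $o(\sqrt n)$. However, we have not ruled out systematic cancellation among the summands. The order $\sqrt n$ is thus proved optimal for the mixed sums of Theorem \ref{thm:mixed}, but not for the sum of squares.

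\end{document}
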